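# The ℓ₁ double bubble in three and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all minimizing ℓ₁ double bubbles in $\mathbb R^3$, for all volumes and all interface weights. There are four types. In every dimension $n$ we classify them in explicit parameter ranges; for the classical weight, these omit only a window of volume ratios exponentially small in $n$. Both results rest on a general theorem: the ℓ₁ problem for $k$ bubbles in $\mathbb R^n$ always has a minimizer that is a colouring of a $k\times\dots\times k$ grid of boxes.

## 1. Results

Let $P(A)=\int_{\partial^*A}|\nu|_1\,d\mathcal H^{n-1}$ be the ℓ₁ perimeter. Fix $\eta\in(0,2)$ and put $\tau=\eta/2$. The double-bubble problem is to minimize
$$E(A,B)=P(A\cup B)+\eta\int_{\partial^*A\cap\partial^*B}|\nu|_1\,d\mathcal H^{n-1}=(1-\tau)P(A\cup B)+\tau P(A)+\tau P(B)$$
over disjoint sets of finite perimeter in $\mathbb R^n$ with volumes $V_A\ge V_B>0$. Write $V=V_A+V_B$, $r=V_B/V_A$ and $v=V_B/V$. All boxes are axis-parallel.

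We call the following configurations *standard*, up to null sets, translations and symmetries of the cube.

* **Type $C_d$**, for $1\le d\le n$. Here $A\cup B=[0,L]^d\times[0,M]^{n-d}$ and $B=[0,v^{1/d}L]^d\times[0,M]^{n-d}$, with $L=(1+\tau v^{1-1/d})M$. The energy is $2n(1+\tau v^{1-1/d})^{d/n}V^{1-1/n}$.
* **Type $D$**, defined only for $r\le\tau$. Here $A$ is a cube, and $B$ is a box $[0,s]^{n-1}\times[0,\tau s]$ whose base lies anywhere within a facet of $A$. The energy is $2n(V_A^{1-1/n}+\tau^{1/n}V_B^{1-1/n})$. For $r=\tau$ this is $C_1$.

**Previous results.** In the plane every minimizer is standard. This is due to Morgan, French and Greenleaf [MFG] for $\eta=1$; see also [DOP]. Other weights were studied by Wecht, Barber and Tice [WBT]. The statement for all $\eta$ and all sets of finite perimeter is due to Friedrich, Górny and Stefanelli [FGS1, Theorem 2.1].

For $n\ge3$, the only classification I know is [FGS2]: if $n=3$, $\eta=1$ and $r\ge1/2$, then the minimizer is $C_1$, as conjectured in [WBT]. Smaller ratios, other weights and higher dimensions were left open.

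**Theorem 1.** *In $\mathbb R^3$, for all $\eta\in(0,2)$ and all volumes, the minimizers are exactly the configurations of least energy among $C_1,C_2,C_3,D$.*

All four types occur already for $\eta=1$. For example, at $r=1/10$ the quantity $(E/6)^3/V_A^2$ is approximately $1.815,\ 1.602,\ 1.615,\ 1.606$ for $C_1,C_2,C_3,D$ respectively. So the minimizer there is a square column along an edge of a box. Numerical evaluation of the formulas gives the sequence $C_3,C_2,D,C_1$, with transitions at $r\approx0.083$, $r\approx0.119$ and $r=1/2$.

**Theorem 2.** *Let $n\ge2$.*

* *(a) Let $\eta\in[1,2)$ and $r\ge\tau(7/8)^n$. The minimizers are exactly those of type $D$ if $r\le\tau$, and of type $C_1$ if $r\ge\tau$.*
* *(b) For every $\eta$, if $v\le\big(\frac{2-\eta}4\big)^{2n}$, the unique minimizer is $C_n$.*
* *(c) For every $\eta$, if the volumes are equal, the unique minimizer is $C_1$.*

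For $n\ge4$ I do not obtain a classification outside these ranges.

The third result concerns any number of bubbles. A *$k$-cluster* is a map $K:\mathbb R^n\to\{0,\dots,k\}$ whose chambers $\{K=p\}$, $p\ge1$, have finite volume and perimeter. Their volumes form the vector $\operatorname{vol}K\in[0,\infty)^k$. Given any metric $\sigma$ on $\{0,\dots,k\}$, put
$$E(K)=\sum_{j=1}^nE_j(K),\qquad E_j(K)=\sum_{p<q}\sigma_{pq}\int_{\partial^*\{K=p\}\cap\partial^*\{K=q\}}|\nu_j|\,d\mathcal H^{n-1}.$$
A *grid cluster* is obtained by cutting a box into $k$ slabs in each coordinate direction and giving each of the $k^n$ cells one colour. The colour $0$, meaning empty, is allowed, and is also the colour outside the box.

**Theorem 3.** *For all $n,k,\sigma$ and all prescribed volumes, the minimum of $E$ over all $k$-clusters is attained by a grid cluster. The minimum is a lower semicontinuous function of the volumes.*

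Thus every ℓ₁ cluster problem has a polyhedral solution and reduces to finitely many polynomial optimization problems in $nk$ variables.

**Sources of ideas.** The proof of Theorem 3 is a Carathéodory argument, in the spirit of Zykov symmetrization in graph theory. Inequality (2) below and the choice of $y$ in §5.2 come from [FGS1]. The shapes $C_d$ are related to those in the isoperimetric problem inside a cube [BL, CM]. The induction in §5 follows the entropy proof of the Loomis–Whitney inequality.

We use three known results: one-dimensional slicing of BV functions [AFP, §3.11]; the planar classification above; and Wulff's inequality $P(A)\ge2n|A|^{1-1/n}$, with equality only for cubes [FM].

## 2. Reduction to grids

Fix a direction $j$. On almost every line in this direction a cluster $K$ is a step function. The energy $E_j(K)$ is the integral, over these lines, of the sum of $\sigma$ over the jumps. Let $K_t$ be the slice of $K$ at $x_j=t$. By Fubini's theorem,
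$$E(K)=E_j(K)+\int E(K_t)\,dt,\qquad \operatorname{vol}K=\int\operatorname{vol}K_t\,dt.\tag1$$

The *stack* of slices $S_1,\dots,S_s$ with thicknesses $h_i\ge0$ is the cluster whose slices are $S_i$ on consecutive intervals of lengths $h_i$, and empty elsewhere.

If $t_1<\dots<t_s$ avoid a suitable null set, every stack $K'$ of $K_{t_1},\dots,K_{t_s}$ satisfies $E_j(K')\le E_j(K)$. To see this, take the representative of $K$ that is right-continuous on almost every line, and apply the triangle inequality on each line. For the same reason, deleting a slab from a stack and closing the gap does not increase the energy.

**Lemma 4.** *Let $K$ be a nonempty cluster. There is a stack $K'$ of at most $k$ slices of $K$ with $\operatorname{vol}K'=\operatorname{vol}K$ and $E(K')\le E(K)$. The slices can be chosen outside any given null set of levels.*

*If $K$ is a minimizer, then for almost every $t$ with $K_t$ nonempty, we can also require that $K'$ contains $K_t$ with positive thickness and that $E_j(K')=E_j(K)$.*

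*Proof.* Put $f(t)=(\operatorname{vol}K_t,E(K_t))\in\mathbb R^{k+1}$. Discard a null set of levels, including all exceptional ones, chosen so that the remaining values of $f$ span a space of least dimension.

Then $\int f$ lies in the relative interior of the convex cone generated by these values. Otherwise some nonzero linear functional on their span would be nonnegative on the values and nonpositive on $\int f$. It would vanish on $f(t)$ for almost every $t$, contradicting the minimality of the dimension.

Consequently, given any remaining $t$ with $K_t$ nonempty, we can write $\int f=\sum_i h_if(t_i)$ as a finite sum with $h_i>0$, all $K_{t_i}$ nonempty, and $t$ among the $t_i$. The polytope
$$\Big\{h'\ge0:\ \sum_i h'_i\operatorname{vol}K_{t_i}=\operatorname{vol}K\Big\}$$
is compact, and its vertices have at most $k$ nonzero coordinates. Write $h$ as a convex combination of vertices with positive coefficients.

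By (1), the corresponding stacks have average value of $E-E_j$ equal to $E(K)-E_j(K)$. Each has $E_j\le E_j(K)$. This proves the first claim. If $K$ is a minimizer, all these stacks are minimizers with $E_j=E_j(K)$, and one of them uses $K_t$. ∎

Call a cluster *layered* in direction $i$ if it is a stack of at most $k$ slices in that direction. If $K$ is layered in a direction $i\ne j$, then so is almost every $K_t$, with the same dividing hyperplanes. Hence so is $K'$.

*Proof of Theorem 3.* Applying Lemma 4 in each direction in turn replaces any cluster by a grid cluster with the same volumes and no more energy.

Now take grid clusters with bounded energies and volumes tending to $w$. Pass to a subsequence along which the energies converge to their lower limit, the colouring is fixed, and all thicknesses converge in $[0,\infty]$.

The facets of a nonempty cell have bounded area, because every line meeting the cell has at least two jumps. So if one side of such a cell tends to $0$, its volume tends to $0$. If one side tends to $\infty$, another tends to $0$, since the volume is bounded.

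Delete all slabs whose thickness tends to $0$ or $\infty$. This changes the volumes by $o(1)$ and does not increase the energy. Energy and volumes are polynomials in the remaining thicknesses, so the limit is a grid cluster with volume $w$ and energy at most the lower limit. Both assertions follow. ∎

## 3. Two chambers

From now on the colours are $A$, $B$ and $O$ (empty), with $\sigma_{AO}=\sigma_{BO}=1$ and $\sigma_{AB}=\eta$. Put $F=E/2$, $F_j=E_j/2$ and $U=A\cup B$. Let $\pi_j$ denote essential projection along direction $j$. Counting endpoints on each line gives
$$F_j\ \ge\ (1-\tau)|\pi_jU|+\tau|\pi_jA|+\tau|\pi_jB|=|\pi_jU|+\tau|\pi_jA\cap\pi_jB|.\tag2$$
Equality holds exactly when almost every line in direction $j$ meets each of $A,B,U$ in an interval, possibly empty. In particular it holds for stacks of two slices.

A grid cluster is now a colouring of the vertices of $\{0,1\}^n$, together with positive thicknesses. In each direction we may assume that both slices $S_0,S_1$ are nonempty: otherwise delete the empty one and bisect the other.

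We record three facts about grid minimizers.

**(G1)** $F_j=F/n$ for every $j$. This follows by considering volume-preserving stretchings of the axes.

**(G2)** If both volumes are positive, then $|\pi_jA\cap\pi_jB|>0$ for some $j$. Otherwise $E=P(A)+P(B)$, and two touching cubes do better.

**(G3)** In each direction, either $S_0=S_1$ or their volume vectors are linearly independent. Indeed, if the vectors are proportional, the admissible thicknesses form a segment. The energy is affine on its interior, hence constant by minimality, and it cannot drop at either endpoint. By (2), each slice then equals $(\pi_jA,\pi_jB)$.

Call a cluster *separated* if a hyperplane $\{x_j=\text{const}\}$ separates $A$ from $B$.

**Lemma 5.** *A separated grid minimizer is of type $C_1$ or $D$.*

*Proof.* Put $m=n-1$. The chambers are prisms on opposite sides of the hyperplane. Let their bases have areas $L^m\ge s^m$, and let their volumes be $V_1,V_2$ respectively. By (1), (2) and Wulff's inequality,
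$$F\ge L^m+mV_1/L+\tau s^m+mV_2/s,$$
with equality exactly when the bases are nested cubes. So they are nested cubes. If $s=L$, (G1) gives $C_1$. If $s<L$, stationarity gives $L^n=V_1$ and $\tau s^n=V_2$, which is $D$. ∎

**Lemma 6.** *Fix $n$, $\eta$ and the volumes. If every grid minimizer is standard, then every minimizer is standard.*

*Proof.* Use downward induction on $j$. Assume that minimizers layered in directions $1,\dots,j$ are standard. Let $K$ be a minimizer layered in directions $1,\dots,j-1$, and put $P_A=\pi_jA$, $P_B=\pi_jB$.

By Lemma 4, almost every nonempty slice of $K$ occurs in a standard stack $K'$ of at most two slices of $K$, with $F_j(K')=F_j(K)$. Hence $K'$ has the same projections $P_A,P_B$, and $K$ satisfies (2) with equality. Inspecting the standard types gives three possibilities for $K'$.

1. $P_A\cap P_B=\emptyset$, and the slices are $(P_A,P_B)$ and possibly $(P_A,\emptyset)$.
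2. $P_B\subsetneq P_A$, and the slices are $(P_A,\emptyset)$ and $(P_A\setminus P_B,P_B)$. Here $K'=C_d$ with $d\ge2$, and the box $P_A$ has a side of length at least $V^{1/n}$.
3. $P_B\subset P_A$, and the slices are $(P_A,\emptyset)$ and $(\emptyset,P_B)$. Here either $P_B=P_A$, or $P_A$ is a cube of side $V_A^{1/n}$.

The pair $(P_A,P_B)$ determines which possibility occurs. So $K$ has only the listed nonempty slices, and the volumes force their total thicknesses to be those in $K'$.

Now use the equality case of (2). In cases 2 and 3 the two slices occupy adjacent intervals, so $K$ is congruent to $K'$. In case 1, $A=P_A\times I$ and $B=P_B\times J$ with intervals $J\subset I$. Then $K$ differs from a translate of $K'$ at most by sliding $B$ along a facet in type $D$. ∎

It therefore suffices to prove Theorems 1 and 2 for grid minimizers.

## 4. Proof of Theorem 1

Let $K$ be a grid minimizer in $\mathbb R^3$. In this section we drop the convention $V_A\ge V_B$, so the names $A$ and $B$ may be exchanged.

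If $S_0=S_1$ in some direction, this slice is a planar minimizer. By the planar classification and (G1), $K$ is then separated or of type $C_2$. By Lemma 5 we may therefore assume:

> $K$ is not separated, and $S_0\ne S_1$ in every direction.

We must show that $K=C_3$.

### 4.1 Two combinatorial rules

By (G3), the volume constraints have rank two as functions of the six thicknesses. So there are Lagrange multipliers $\lambda,\mu$ such that
$$\ell(S):=F(S)-\lambda|A_S|-\mu|B_S|$$
vanishes on all six slices. Here $A_S,B_S$ are the chambers of the planar cluster $S$.

Fix a direction $j$. Let $S'$ be a slice in which each cell is coloured as in $S_0$ or as in $S_1$. Then $\ell(S')\ge0$. Indeed, inserting $S'$ between $S_0$ and $S_1$ with thickness $\varepsilon$ leaves $F_j$ unchanged. After restoring the volumes by adjusting the other two thicknesses, the change in $F$ is $\varepsilon\ell(S')$.

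View $K$ as a colouring of the combinatorial cube $\{0,1\}^3$. Call an edge or face *constant* if it is monochromatic. To *reverse* an edge in direction $j$ is to exchange its two colours. Reversals preserve $\operatorname{vol}S_0+\operatorname{vol}S_1$. Hence no set of reversals can decrease $F(S_0)+F(S_1)$.

Two $j$-edges on a common face, coloured $(p,q)$ and $(p',q')$, contribute a positive multiple of $\sigma_{pp'}+\sigma_{qq'}$ to this sum. Reversing exactly one of them replaces this by $\sigma_{qp'}+\sigma_{pq'}$.

* If either edge is constant, nothing changes.
* If the face has no constant edge, then $p=q'$ or $q=p'$, since there are only three colours. The contribution then strictly decreases, by the strict triangle inequality.

The contribution of the outer boundary is unaffected by reversals.

**(R1) Every face has a constant edge.**

Suppose the face $z=0$ has none. If the face $z=1$ has one, choose the axes so that it is an $x$-edge. Reversing the two $x$-edges in the face $y=0$ then strictly decreases the sum, a contradiction.

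**(R2) The nonconstant edges in a given direction do not form exactly one diagonally opposite pair.**

Suppose they form such a pair $e,e'$. Assume first that they can be named so that $e$ is nonempty in $S_0$ and $e'$ is nonempty in $S_1$. Let $S'$ be $S_0$ with its colour at $e$ replaced by that of $S_1$. Reversing $e$ leaves the sum unchanged, so $\ell(S')=0$. Also $S'$ is nonempty, since otherwise $K$ consists of two cells and is separated.

Thus $\operatorname{vol}K$ is a nonnegative combination of $\operatorname{vol}S'$ and one of $\operatorname{vol}S_0,\operatorname{vol}S_1$. The resulting stack has $F-F_j=\lambda V_A+\mu V_B$, as $K$ does. But it has lost a nonempty colour over $e$ or over $e'$, so its $F_j$ is smaller by (2). This contradicts minimality.

Otherwise $e$ and $e'$ are empty in the same slice, say $S_0$. By (R1) for $S_0$, one of the two constant $j$-edges is empty. The other has colour $A$, say. By (R1) for $S_1$, one of $e,e'$ has colour $A$ in $S_1$. The other must have colour $B$. Then $K$ is separated, again a contradiction.

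### 4.2 The remaining colourings

**Suppose some face is constant**, say of colour $A$. The opposite face has a constant edge. Its other two vertices have different colours, since $S_0\ne S_1$ in every direction. The possibilities are:

| constant edge | other vertices $\{A,B\}$ | other vertices $\{A,O\}$ | other vertices $\{B,O\}$ |
|---|---|---|---|
| $A$ | corner | no $B$ | Pattern 4 |
| $B$ | Pattern 1 | Pattern 3 | separated |
| $O$ | Pattern 2 | no $B$ | separated |

In the corner case $E=P(U)+\tau P(B)$. By Wulff's inequality and comparison with $C_3$, we get $K=C_3$.

**Suppose no face is constant.** Then some direction has at least two constant edges. Otherwise (R1) forces exactly three constant edges, no two on a common face; up to symmetry they are $*00$, $0{*}1$ and $11*$. They are pairwise joined by nonconstant edges, so they have three different colours. The vertex $010$ is adjacent to all three, which produces a fourth constant edge.

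Take such a direction to be vertical. Below, $\alpha,\beta,\gamma$ denote the three colours in some order.

*Three vertical edges are constant.* Say they lie over $00$, $10$, $01$, and the first has colour $\alpha$. The other two do not have colour $\alpha$. By (R1), each vertex over $11$ has the colour of one of these two. Since the vertical edge over $11$ is nonconstant, the edges over $10$ and $01$ have colours $\beta$ and $\gamma$, and the edge over $11$ carries both. If $\alpha\ne O$, then $K$ is separated. The case $\alpha=O$ is Pattern 7.

*Exactly two vertical edges are constant.* By (R2) they are adjacent, say of colour $\alpha$ over $00$ and $\beta$ over $01$. By (R1) for the face $x=1$, we may assume that $100$ and $110$ have a common colour $T$. Let $p,q\ne T$ be the colours of $101,111$. By (R1) for the top face, $p=\alpha$, or $q=\beta$, or $p=q$.

* If $T=\alpha$, then $q=\beta$ violates (R2) in direction $x$. So $p=q=\gamma$. The case $T=\beta$ is symmetric.
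* If $T=\gamma$, then $p=q$ or $(p,q)=(\alpha,\beta)$.

Whenever $p=q$, two of the colours occupy exactly two skew edges. If these colours are $A$ and $B$, then $K$ is separated. Otherwise we obtain Pattern 6. If $(p,q)=(\alpha,\beta)$, then $K$ is separated when $\gamma=O$, and otherwise we obtain Pattern 5.

### 4.3 None of the seven patterns is a minimizer

Write $\Pi(X,Y,Z)=XY+YZ+ZX$. All formulas for $F$ follow from (2).

**Pattern 1.** $U$ is a box $X\times Y\times Z$. The set $B$ is its top layer, of thickness $z<Z$, minus a corner with base $x\times y$.

Keep $U$ fixed and put $g=XY$. The interface has area $g-xy+z(x+y)$, where $z=V_B/(g-xy)$. Stationarity gives $x=y$ and $z=x(g-x^2)/(g+x^2)$. So the interface has area
$$g+\frac{x^2(g-3x^2)}{g+x^2}.$$
If $x^2<g/3$, a horizontal cut is better. Otherwise $\min(X,Y)\le\sqrt g<2x$, and replacing the corner square by a strip of the same area is better.

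**Pattern 2.** A box $X\times Y\times Z$ of colour $A$ carries on top a bar $X\times y\times z$ with $y<Y$. An end piece of the bar, of length $x<X$, is $B$, and the rest is $A$. Then
$$F=\Pi(X,Y,Z)+Xz+(1+\tau)yz+\tau xy.$$
Fix $X,Y,z$ and $xy$. Vary $y$, adjusting $Z$ to preserve $V=XYZ+Xyz$. Then $F$ is affine in $y$, hence constant by minimality. Decrease $y$ until $x=X$. At that moment an interface of area $yz$ disappears and the energy drops.

**Pattern 3.** A box $X\times Y\times Z$ of colour $A$ carries on top a bar $X\times y\times z$ of colour $B$. Next to the bar is a box $x\times(Y-y)\times z$ of colour $A$, with $x<X$. Then
$$F=\Pi(X,Y,Z+z)+\tau(Xy+xz).$$
Vary $x$, adjusting $Z$ to preserve $V_A$. Again $F$ is affine, hence constant. It drops when $x$ reaches $0$.

**Patterns 4 and 5.** In both,
$$A=\big([0,X]\times[0,Y]\setminus[0,x]\times[0,y]\big)\times[0,Z],\qquad B=[0,x]\times[0,y]\times[0,z],$$
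with $z<Z$ in Pattern 4 and $z>Z$ in Pattern 5. We have
$$F=\Pi(X,Y,Z)+(x+y)\big(z-(1-\tau)\min(z,Z)\big).$$
Variations preserving $XY$ and $xy$ give $X=Y$ and $x=y$. Dilate so that $X=1$, and put $w=x^2$. Stationarity of $F-\lambda V_A-\mu V_B$ in $X$ gives $\lambda=1+1/Z$.

*Pattern 4.* Stationarity in $Z$, $z$ and $x$ gives $\lambda(1-w)=2$, $\mu=2\tau/x$ and $\tau z=\lambda xZ$. Hence
$$Z=\frac{1-w}{1+w},\quad z=\frac{2x}{\tau(1+w)},\quad F=3,\quad V_A=\frac{(1-w)^2}{1+w},\quad V_B=\frac{2w^{3/2}}{\tau(1+w)}.$$
The condition $z<Z$ gives $2x<1-w$, so $w<1/5$. It also gives $V<Z$ and $V_B/V_A<w/(1-w)<1/4$.

If $\tau\le16/27$, then $C_3$ is better, because
$$(1+w)^{2/3}\,\frac{F(C_3)}3<(1-w)^{2/3}+(4\tau)^{1/3}w\le(1-w)^{2/3}+\tfrac43w\le(1+w)^{2/3}.$$
The last step uses $\int_{-w}^w(1+t)^{-1/3}dt\ge2w$.

If $\tau\ge16/27$, then $D$ is defined and is better, because
$$(1+w)^{2/3}\,\frac{F(D)}3=(1-w)^{4/3}+(4/\tau)^{1/3}w\le(1-w)\big(1-\tfrac w3\big)+1.9\,w<1+\tfrac23w-\tfrac19w^2\le(1+w)^{2/3}.$$
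The strict inequality is equivalent to $w<9/40$.

*Pattern 5.* By (G1), $Z<F_1=F_3=1$. Thus $\lambda>2$. Stationarity in $Z$ gives $2-2(1-\tau)x=\lambda(1-x^2)$, so $x>1-\tau$. Replace $A$ by a box $1\times(1-x^2)\times Z$ touching $B$ along an $x\times Z$ rectangle. This changes $F$ by $Zx(1-\tau-x)<0$.

**Pattern 6.** $U$ is a prism of height $Z$. Its base is a rectangle $X\times Y$ with a rectangle $x\times y$ attached along part of a side of length $X$, where $x<X$. The set $B$ is the part of $U$ over the first rectangle up to height $z<Z$. Then
$$F=(1+\tau)XY+xy+Z(X+Y+y)+\tau xz.$$
Variations preserving $XY$ and $xy$ give $X=Y$ and $Zy=\tau xz$. Since $V=Z(X^2+xy)<ZX(X+y)$,
$$F=(1+\tau)X^2+xy+2Z(X+y)>(1+\tau)X^2+2V/X.$$
The right side is attained by a box with base $X\times X$, cut horizontally.

**Pattern 7.** $U$ is a prism of height $Z$ over an L-shaped base with corner rectangle $x\times y$. The arm of width $y$ is $A$, the arm of width $x$ is $B$, and the corner column is divided horizontally between $A$ and $B$.

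The cross-sections of the arms have $\ell=0$, so $\lambda=1/y+1/Z$ and $\mu=1/x+1/Z$. Subtracting the equations $\ell=0$ for the two horizontal slices gives
$$\tau(x-y)=(\lambda-\mu)xy=x-y.$$
Thus $x=y$. Move the arm $B$ to the side of the column opposite to the arm $A$. The energy is unchanged, and $U$ is now a box containing an interface of area $xZ+x^2$. A plane cut of area $xZ$ is better.

This excludes all seven patterns. With Theorem 3 and Lemma 6, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Let $\psi_n(a,b)$ be the minimum of $F/n$ in $\mathbb R^n$ for volumes $a,b\ge0$, not both zero and in either order. Thus $\psi_1=1+\tau$ if $ab>0$, and $\psi_1=1$ otherwise. Put $m=n-1$.

The next lemma is an analogue of Hutchings' concavity theorem [H].

**Lemma 7.** *For $n\ge2$, the function $G=\psi_n^{n/m}$ is concave.*

*Proof.* Take a grid minimizer with volume vector $w>0$, and a direction $j$ with $S_0\ne S_1$. By (G3), $w$ is interior to the cone spanned by $\operatorname{vol}S_0$ and $\operatorname{vol}S_1$.

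Each $w'$ in this cone is the volume of a stack of $S_0,S_1$. By (G1), this stack has $F_j\le\psi_n(w)$ and $F-F_j=m\phi(w')$, where $\phi$ is linear and $\phi(w)=\psi_n(w)$. Optimizing over volume-preserving stretchings gives
$$G(w')\le\psi_n(w)^{1/m}\phi(w'),\quad\text{with equality at }w'=w.\tag3$$

The function $G$ is 1-homogeneous and lower semicontinuous. Suppose it is not concave on the segment $a+b=1$. Then, on some closed subinterval, $G$ minus an affine function has a minimum smaller than both endpoint values. By (3), this difference is constant near its leftmost minimum point, a contradiction. ∎

### 5.1 An induction on dimension

Fix $\theta>0$, $\kappa\in\mathbb R$ and a function $I$ on $[0,1]$. Let $W(a,b)$ be either $a+\theta b$ or $a+b+\theta b$, and put $p=\theta b/W$. Define
$$\Delta_n(a,b)=n\log\psi_n-(n-1)(\log W-\kappa p),\qquad\Psi(a,b)=W\big(I(p)-\log W+\kappa p\big).$$
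The function $\Delta_n$ is invariant under dilations. For three choices of these data, we prove by induction on $n$ that
$$\Delta_n\ge I(p)\quad\text{for all volumes.}\tag4$$

Assume (4) in dimension $m$. Take a grid minimizer in $\mathbb R^n$ and any direction $j$. Let its slices have volumes $(a_t,b_t)$ and thicknesses $h_t$, $t=0,1$. Let $W_t,p_t$ be the corresponding values of $W,p$.

The weights $\alpha_t=h_tW_t/W$ satisfy $\sum\alpha_t=1$ and $\sum\alpha_tp_t=p$. By (1) and (G1), $\psi_n\ge\sum h_t\psi_m(a_t,b_t)$. Jensen's inequality and the induction hypothesis give
$$m\log\psi_n\ge m\log W+\sum_t\alpha_t\big[I(p_t)-\log W_t-(m-1)\kappa p_t\big].$$
Adding $\log\psi_n=\log F_j$, we obtain
$$\Delta_n\ \ge\ R:=\log F_j+\frac1W\sum_th_t\Psi(a_t,b_t).\tag5$$

Let $H(p)=-p\log p-(1-p)\log(1-p)$ and $J(p)=H(p)+p\log\tau$. By concavity of the logarithm, for $x,y>0$,
$$\log(x+\tau y)\ge J(p)+(1-p)\log x+p\log y.$$
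In particular $J\le\log(1+\tau)$. Moreover, $R\ge J(p)$ whenever there are $x,y>0$ such that
$$x+\tau y\le F_j\quad\text{and}\quad\Phi:=\Psi+(W-\theta b)\log x+\theta b\log y\ge0\ \text{ at both }(a_t,b_t).\tag6$$
If then $R=J(p)$, all the inequalities in (6) are equalities.

Put $\bar a=|\pi_jA|$, $\bar b=|\pi_jB|$ and $c=|\pi_jB\setminus\pi_jA|$. Then $F_j=\bar a+c+\tau(\bar b-c)$. The points $(a_t,b_t)$ lie in the polygon
$$Q=\{0\le a\le\bar a,\ 0\le b\le\bar b,\ a+b\le\bar a+c\}.$$
Its vertices are the origin and $(\bar a,0)$, $(0,\bar b)$, $(\bar a,c)$, $(\bar a+c-\bar b,\bar b)$. In §5.2 and §5.3, $\Phi$ is concave and vanishes at the origin, so it suffices to check the other four vertices.

### 5.2 Part (a)

Let $\tau\ge1/2$, $\theta\in[7/8,8/7]$, $W=a+\theta b$ and $\kappa=\log\theta$. Put $p_*=\tau/(1+\tau)$. Let $I(p)$ equal $J(p)$ on $[0,p_*]$, $\log(1+\tau)$ on $[p_*,1-p_*]$, and $J(1-p)$ on $[1-p_*,1]$.

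The function $I$ is concave, and hence so is $\Psi$. Elementary maximization gives
$$\Psi(a,b)=\max\Big\{a\log\frac\omega a+\theta b\log\frac{\omega'}b:\ \omega,\omega'\in(0,1],\ \omega+\omega'\le1+\tau\Big\}.$$

We first claim that
$$\Psi(1-b,b)+\theta b\log b>0\qquad(0<b<1).\tag7$$
With $a=1-b$, we need an admissible pair such that $a\log(\omega/a)+\theta b\log\omega'>0$. It suffices to treat $\tau=1/2$ and $\theta=8/7$.

* For $b\le1/3$, take $(\omega,\omega')=(1,\frac12)$. By concavity, $a\log(1/a)\ge2b\log\frac32>\frac87b\log2$.
* For $1/3\le b\le2/3$, take $(\frac32a,\frac32b)$. Minimizing over all $b>0$ gives
$$(1-b)\log\tfrac32+\tfrac87b\log\tfrac{3b}2\ \ge\ \log\tfrac32-\tfrac{16}{21e}\big(\tfrac32\big)^{7/8}>0.405-0.400>0.$$
* For $b\ge2/3$, take $(\frac12,1)$. Then $a\log\frac1{2a}>0$.

**Proof of (4).** It is clear for $n=1$. If one volume vanishes, it follows from Wulff's inequality. Otherwise dilate so that $\bar a=1$, and choose
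$$x=1,\qquad y=\bar b+(1/\tau-1)c.$$
Then $x+\tau y=F_j$, and
$$\Phi(1,0)=0,\qquad\Phi(0,\bar b)=\theta\bar b\log(y/\bar b)\ge0,\qquad\Phi(1,c)\ge\theta c\log(\tau y/c)\ge0.$$

For fixed $\bar b$, the value $\Phi(1+c-\bar b,\bar b)$ is a strictly concave function of $c\in[(\bar b-1)_+,\bar b]$, where $y$ varies with $c$. At the right endpoint this vertex is $(1,c)$. At the left endpoint it is $(0,\bar b)$ if $\bar b\ge1$, and (7) applies if $\bar b<1$. So this value is nonnegative too.

Thus $\Delta_n\ge J(p)$. Exchanging $A$ with $B$ and $\theta$ with $1/\theta$ leaves $\Delta_n$ unchanged and replaces $p$ by $1-p$. So also $\Delta_n\ge J(1-p)$. By Lemma 7, $\Delta_n$ is concave in $p$ along $W=1$. This proves (4).

For the equality case, note that **if $c<\bar b$, then $\Phi>0$ at every point of $Q$ with $a,b>0$.** Indeed, the estimates above are then strict at every vertex off the axes, which suffices by concavity if there is such a vertex. If there is none, then $c=0$ and $\bar b=1$, and (7) applies on the hypotenuse of the triangle $Q$.

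**The range $\tau(7/8)^n\le r\le\tau$.** Take $V_A=1$ and $\theta=(\tau/r)^{1/n}$. Then $W=F(D)/n$ and $J(p)=\log W+m\kappa p$. So $\Delta_n\ge J(p)$ says exactly that $\psi_n\ge F(D)/n$.

Hence equality holds, and for any grid minimizer $\Phi$ vanishes at both slices in every direction. By (G2), some direction has $c<\bar b$. Neither slice in that direction contains both colours, so the minimizer is separated. By Lemma 5 it is $D$ or $C_1$, and Hölder's inequality gives $F(C_1)>F(D)$ if $r<\tau$.

**The range $\tau<r\le1$.** By (4) with $\theta=1$, the configuration $C_1$ is optimal for all ratios in $[\tau,1/\tau]$. So $G$ is linear on that cone.

Take a grid minimizer $K$ and a direction with $S_0\ne S_1$. The right side of (3) must coincide with this linear function. Therefore every stack of $S_0,S_1$ with ratio in $[\tau,1/\tau]$ has the same $F_j$ as $K$ and becomes a minimizer after stretching.

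Since $S_0\neq S_1$, one of the slices alone has smaller $F_j$. Its ratio therefore lies outside $[\tau,1/\tau]$. Hence some stack with both thicknesses positive has ratio $\tau$ or $1/\tau$. That stack is separated by the previous case. So $K$ is separated, and $K=C_1$. ∎

### 5.3 Part (b)

Let $\theta\ge4\tau/(1-\tau)^2$. Write $u=a+b$, and take $W=u+\theta b$, $\kappa=\log(\theta/\tau)$ and $I=J$. Then $\Psi=-u\log u-\theta b\log b$. Put
$$\rho=\frac{2\tau}{1+\tau},\qquad \Lambda=-\log(1-\rho)<\frac{2\tau}{1-\tau}.$$
Thus $\Lambda/\theta<(1-\tau)/2\le\log(\rho/\tau)$, and in particular $\Lambda<\theta$.

If $B$ is empty, (4) is Wulff's inequality. Otherwise dilate so that $\bar a+c=1$, and choose
$$x=1-\rho c,\qquad\xi=-\log x\le\Lambda c,\qquad y=\bar b\,e^{\xi/(\theta\bar b)}.$$
Since $c\le\bar b$, convexity of the exponential gives
$$x+\tau y\le1-\rho c+\tau\bar b+\tau c(e^{\Lambda/\theta}-1)=F_j-c(\rho-\tau e^{\Lambda/\theta})\le F_j.$$
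The last inequality is strict if $c>0$.

Next, $\Phi=u\log(x/u)+\theta b\log(\bar b/b)+\xi b/\bar b$. In the coordinates $(u,b)$, the four vertices give
$$\Phi(1-c,0)\ge0,\qquad\Phi(\bar b,\bar b)=\xi(1-\bar b)-\bar b\log\bar b\ge0,$$
$$\Phi(1,c)\ge(\theta c-\xi)(1-c/\bar b)\ge0,\qquad\Phi(1,\bar b)=0.$$
So $R\ge J(p)$, which is the induction step.

The estimate $R\ge J(p)$ did not use the induction hypothesis. Applied to a unit cube of colour $B$, it gives $J(\theta/(1+\theta))\le0$. Together with $J(0)=0$ and $J\le\log(1+\tau)$, this is the case $n=1$ of (4).

For the given volumes, take $V=1$ and $\theta=\tau v^{-1/n}$, which is admissible by hypothesis. Then $W=F(C_n)/n$ and $J(p)=\log W+m\kappa p$. So (4) says that $C_n$ is a minimizer.

For any grid minimizer, equality forces $c=0$ in every direction. Hence $E=P(U)+\tau P(B)$. By Wulff's inequality, $U$ and $B$ are cubes. Since $B$ is the smaller cube and a union of grid cells, it is a corner cell. ∎

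### 5.4 Part (c)

By part (a) we may assume $\tau\le1/2$, so that $\Lambda:=\log(1+\tau)<1/2$. Take $\theta=1$, $W=a+b$, $\kappa=0$ and $I(p)=4\Lambda p(1-p)$. Then (4) is clear for $n=1$.

For the induction step, dilate so that $|\pi_jU|=1$. Put $o=|\pi_jA\cap\pi_jB|$, $u_t=a_t+b_t\le1$ and $\delta=|p_1-p_0|$. We claim that
$$o-2\sum_t\alpha_t\log u_t\ \ge\ 4\alpha_0\alpha_1\delta^2.\tag8$$
From $o=\bar a+\bar b-1$ we get $o\ge\delta-(1-u_0)-(1-u_1)$. Label the slices so that $\alpha:=\alpha_1\le1/2$, and put $s=1-u_1$. Since $-2\alpha_0\log u_0\ge1-u_0$, it suffices to show that
$$(\delta-s)_+-2\alpha\log(1-s)\ge4\alpha(1-\alpha)\delta^2.$$

For $\delta\le s$ this follows from $-\log(1-s)\ge2s^2$. For $\delta=1$ the left side is at least $2\alpha(1-\log2\alpha)\ge4\alpha(1-\alpha)$. The range $s\le\delta\le1$ follows because the difference of the two sides is concave in $\delta$ there. This proves (8).

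Now $\log(1+\tau o)\ge\Lambda o$ and $I(p)-\sum\alpha_tI(p_t)=4\Lambda\alpha_0\alpha_1\delta^2$. Since $2\Lambda<1$, (8) gives
$$R=\log(1+\tau o)+\sum_t\alpha_t\big(I(p_t)-\log u_t\big)\ge I(p).$$
This proves (4). At $p=1/2$ it says that $C_1$ is a minimizer.

For any grid minimizer with equal volumes, equality holds in (8) and in $\log(1+\tau o)\ge\Lambda o$. So $o\in\{0,1\}$ in every direction, and by (G2) some direction has $o=1$. There (8) forces $\delta=1$. The minimizer is therefore separated, and it is $C_1$ by Lemma 5. ∎

Lemma 6 extends all three parts from grid minimizers to all minimizers. This completes the proof of Theorem 2.
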